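\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\artanh}{artanh}

\title{Fully localised solitons of a modified nonlinear Schr\"odinger equation: every amplitude up to a smooth highest wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modified nonlinear Schr\"odinger equation proposed by Luo for an exciton on a lattice is known to have line solitons, whose limiting form has a corner. Here, solitons localised in every direction are constructed on the strip, on cylinders with any smooth bounded cross-section, and in the whole space of dimension two or three. They travel at any speed and attain every amplitude up to and including the critical one, at which the equation ceases to be elliptic. Unlike the line soliton, the wave of critical amplitude is proved to be infinitely differentiable. The restriction on the dimension of the whole space is sharp. On the strip, explicit conditions are given for a soliton of unit norm to exist, and Luo's bi-waveform phenomenon is shown to persist under strong transverse confinement.
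\end{abstract}

\section{Introduction}

Nonlinear Schr\"odinger equations (NLSEs) containing a second derivative of the intensity arise in plasma physics, nonlocal optics and polaron theory. In one dimension their solitons are found by quadrature \cite{LS,BL,KB}. For the sign considered here, smooth solitons exist only below a critical amplitude, and their norm is not a monotone function of the amplitude \cite{LS,KB}. On a non-zero background, cusped waves occur at the same critical intensity \cite{dLQ}.

In several dimensions, the existence theory concerns the isotropic term $\psi\Delta|\psi|^2$, which a change of unknown removes from the profile equation; see \cite{CJS} for the sign with no critical amplitude. For the present sign, Alves, Wang and Shen \cite{AWS} obtained solutions whose intensity is at most a third of the critical value. Luo \cite{Luo} derived from an exciton-lattice model an equation with the anisotropic term $\psi\,\partial_{xx}|\psi|^2$, for which both that change of unknown and radial symmetry are lost. The main result of \cite{Luo} is an exact family of line solitons on a strip, with one or two waveforms of unit norm depending on the parameters. These depend on a single linear combination of the coordinates and cannot vanish at the edges of the strip. We know of no earlier construction of fully localised solitons for this equation.

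In this work we construct such solitons throughout the range of amplitudes in which the equation is elliptic, and at its endpoint. The endpoint is the most delicate case: the line soliton forms a corner there, whereas the localised soliton turns out to be smooth. Known smoothness theorems for degenerate quasilinear equations \cite{Guan,RSW} rest on hypotheses about the way the coefficients vanish. Here that information has to be extracted from the equation, and we obtain it from two conservation laws. The approximation of a branch by truncated problems follows an idea used by Amick and Toland \cite{AT}, and the test-function argument for decay is of the kind used by Farina \cite{Farina}.

\section{The equation and soliton solutions}

Let $\kappa,\lambda,\sigma>0$, $x\in\R$ and $y\in\R^d$. The equation is
\begin{equation}\label{nls}
i\partial_t\psi+\partial_{xx}\psi+\sigma\Delta_y\psi+\kappa|\psi|^2\psi-\lambda(\partial_{xx}|\psi|^2)\psi=0,
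\end{equation}
and \cite{Luo} treats $d=1$, $|y|<\frac12$. Put $m=\sqrt{\kappa/(4\lambda)}$. For any speed $c\in\R$, the ansatz
\begin{equation}\label{ansatz}
\psi=\frac{1}{\sqrt{2\lambda}}\,u\Big(m(x-ct),\frac{my}{\sqrt\sigma}\Big)\exp\Big[i\Big(\frac{cx}{2}-\frac{c^2t}{4}+m^2\omega t\Big)\Big],
\end{equation}
with $u$ and $\omega$ real, turns \eqref{nls} into
\begin{equation}\label{prof}
a u_{xx}+\Delta_yu+(2u^2-u_x^2)u=\omega u,\qquad a:=1-u^2.
\end{equation}
We pose \eqref{prof} in $D=\R\times\Omega$, where $\Omega$ is the rescaled cross-section, with $u=0$ on $\partial D$. With $\Delta=\partial_{xx}+\Delta_y$, two equivalent forms are
\begin{gather}
\Delta u+Wu=\omega u,\qquad W:=2u^2-\tfrac12(u^2)_{xx},\label{lin}\\
(u-\tfrac13u^3)_{xx}+\Delta_yu+uu_x^2+2u^3=\omega u.\label{div}
\end{gather}
By a \emph{soliton} we mean a solution $(\omega,u)$ with $u\in C^\infty(\overline D)$, positive in $D$, and decaying exponentially at infinity together with all its derivatives. Its \emph{amplitude} is $\mu=\max u$. Equation \eqref{prof} degenerates at the crest when $\mu=1$, and changes type when $\mu>1$. We call a soliton with $\mu=1$ a \emph{highest wave}.

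For comparison, the line soliton independent of $y$ has $\omega=\mu^2<1$ and satisfies
\begin{equation}\label{line}
(1-u^2)u_x^2=u^2(\mu^2-u^2),\qquad \int_\R u^2\,dx=I(\mu):=\mu+(1-\mu^2)\artanh\mu .
\end{equation}
As $\mu\to1$ it tends to the peaked wave $e^{-|x|}$. Since $I'=2-2\mu\artanh\mu$, the function $I$ increases up to a point $\mu_*$ and then decreases. The first three terms of the series $\mu\artanh\mu=\mu^2+\mu^4/3+\mu^6/5+\cdots$ show that $\mu_*<\sqrt3/2$.

\begin{theorem}\label{T1}
Let $\Omega$ be a smooth bounded domain in $\R^d$, $d\ge1$, or let $\Omega=\R^d$ with $d\le2$. For any $0<\mu_0<\mu_1\le1$ there is a compact connected set of solitons, in the topology of $\R\times L^\infty(D)$, whose amplitudes fill $[\mu_0,\mu_1]$. These solitons are even in $x$, non-increasing in $|x|$, and satisfy $|u_x|\le u$. Each of their derivatives is bounded by a constant depending only on its order and on $\Omega$. In particular, there is a highest wave of class $C^\infty$. If $\Omega=\R^d$ with $d\ge3$, there is no soliton of any amplitude.
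\end{theorem}

\begin{theorem}\label{T2}
On the strip $|y|<\frac12$, equation \eqref{nls} has a soliton \eqref{ansatz} with $\iint|\psi|^2\,dx\,dy=1$, for every speed $c$, in each of the following cases:
\begin{itemize}
\item[(a)] $\kappa^2/(4\sigma)+\pi^2\kappa\lambda\le1$;
\item[(b)] $\sqrt{\kappa\lambda}<\frac23I(\mu_*)$, and $\sigma$ is sufficiently large in terms of $\kappa$ and $\lambda$.
\end{itemize}
If $\frac23I(\sqrt3/2)<\sqrt{\kappa\lambda}<\frac23I(\mu_*)$ and $\sigma$ is sufficiently large, there are at least two such solitons, with different amplitudes.
\end{theorem}

We use two standard facts repeatedly.

(E) Equation \eqref{div} is in divergence form with quadratic growth in the gradient. Suppose that $|\omega|\le\omega_0$, and that a classical solution vanishing on $\partial D$ satisfies $|u|\le\mu_1<1$ in $D\cap B_r$, where $B_r$ is a ball of radius $r$. Then the estimates of \cite[Chapter 4]{LU} and Schauder theory bound every derivative of $u$ in $D\cap B_{r/2}$ in terms of $r,\mu_1,\omega_0,\Omega$. The bounds are uniform over balls $\Omega$ of radius at least $1$.

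(C) A sequence of non-empty compact connected subsets of a compact metric space has a subsequence converging, in the Hausdorff distance, to a compact connected set.

\subsection*{The truncated problem}

Let $\Omega$ be bounded, with first Dirichlet eigenvalue $\nu$ and positive eigenfunction $\phi$, $\max\phi=1$. Fix $\mu_1<1$ and $L\ge1$, and put $D_L=(-L,L)\times\Omega$. Let $\mathcal X$ be the space of $C^{1,1/2}$ functions on $\overline D$ which are even about $x=0$ and odd about $x=L$. For $\varphi\in\mathcal X$ and $0\le s\le\mu_1^2$, let $T_s\varphi$ be the positive principal Dirichlet eigenfunction \cite{BNV} on $D_L$ of
\[
(1-s\min\{\varphi^2,1\})\partial_{xx}+\Delta_y+s(2\varphi^2-\varphi_x^2),
\]
normalised to have maximum $1$ and extended by odd reflection. The coefficients are even about $x=0$ and $x=\pm L$, so the extension solves the eigenvalue equation in the smooth periodic cylinder. Schauder estimates and uniqueness of the eigenfunction show that $(s,\varphi)\mapsto T_s\varphi$ is a continuous compact map into $\mathcal X$. The map $T_0$ is constant.

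A fixed point satisfies $|\varphi|\le1$ and
\[
(\varphi-\tfrac s3\varphi^3)_{xx}+\Delta_y\varphi+s\varphi(\varphi_x^2+2\varphi^2)=\omega\varphi .
\]
Evaluating this at the maximum, and testing it with $\phi(y)\cos(\pi x/2L)$, we get $-\nu-(\pi/2L)^2\le\omega\le2$. The estimates (E) apply equally to this equation, so the fixed points are bounded in $\mathcal X$. Hence $\mathrm{Id}-T_s$ has degree $1$ on a large ball for every $s$. By the Leray--Schauder continuation theorem, the pairs $(\omega,u)$ with $u=\sqrt s\,\varphi$ contain a compact connected set of positive Dirichlet solutions of \eqref{prof} in $D_L$ whose amplitudes fill $[\mu_0,\mu_1]$.

The equation is invariant under reflections in $x$ and in $y$, and the difference of two smooth solutions with $|u|\le\mu_1$ satisfies a linear uniformly elliptic equation with bounded coefficients. The method of moving planes \cite{BN} therefore gives $u_x<0$ for $0<x<L$. If $\Omega$ is a ball centred at $0$, it also shows that $u$ is radial in $y$, with negative radial derivative.

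Let $H$ be the half-space $\{e\cdot(x,y)>0\}$, where $e$ is one of these directions of decrease. The linearisation of \eqref{lin},
\[
\mathcal Lf=\Delta f+(W-\omega)f+u(4-\partial_{xx})(uf),
\]
equals $\partial_x a\partial_x+\Delta_y$ plus a potential, and $z=-\partial_eu>0$ solves $\mathcal Lz=0$ in $D_L\cap H$. Thus, for test functions $f$ on that set,
\[
-\int f\mathcal Lf=\int z^2\big(a(f/z)_x^2+|\nabla_y(f/z)|^2\big)\ge0 .
\]
By density we may take $f=u\zeta$, where $\zeta$ is Lipschitz and vanishes outside $H$. By \eqref{lin}, the left-hand side is then $\int\big[u^2|\nabla\zeta|^2-4u^4\zeta^2-(u^2\zeta)_x^2\big]$. Therefore
\begin{equation}\label{stab}
4\int u^4\zeta^2\le\int u^2|\nabla\zeta|^2 .
\end{equation}
Here and below, truncated solutions are extended by zero outside $D_L$.

\subsection*{Case I. Bounded cross-section, $\mu_1<1$.}

Put $n(x)=|\Omega|^{-1}\int_\Omega u^2\,dy$ and $\M=\int n\,dx$. Taking $\zeta=\max\{x,0\}$ in \eqref{stab} gives $4\int x^2n^2\,dx\le4|\Omega|^{-1}\int x^2u^4\le\M$. Since $n\le\mu^2$, the Cauchy--Schwarz inequality yields
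\[
\M^2\le\int_\R\frac{dx}{\mu^{-2}+4x^2}\int_\R(\mu^{-2}+4x^2)n^2\,dx\le\frac{\pi\mu}{2}\cdot2\M .
\]
Consequently
\begin{equation}\label{tail1}
\M\le\pi\mu,\qquad \frac1{|\Omega|}\int x^2u^4\le\frac\pi4,\qquad \int_{|x|>r}n\,dx\le\sqrt{\frac{\pi}{2r}} .
\end{equation}
By (E) and \eqref{tail1}, the truncated solutions are equi-Lipschitz and tend to zero at infinity uniformly in $L$. Letting $L\to\infty$ and using (C), we obtain a compact connected set of solutions in $D$ with amplitudes filling $[\mu_0,\mu_1]$. They have bounded derivatives of all orders and satisfy \eqref{tail1}. They are positive by the strong maximum principle applied to \eqref{lin}.

To prove exponential decay, let $g(x)=\int_\Omega(u-\frac13u^3)\phi\,dy>0$. By \eqref{div},
\[
g''=\int_\Omega(\omega+\nu-u_x^2-2u^2)\,u\phi\,dy .
\]
A positive function on $\R$ cannot be strictly concave, so $\omega+\nu>0$. Then $g''\ge\frac12(\omega+\nu)g$ for large $|x|$, and $g$ decays exponentially. Since $u\le C\phi$, so does $n$, and by interpolation so do $u$ and all its derivatives. The solutions are therefore solitons.

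We next derive bounds which are independent of $\mu_1$. Let $p=u_x/u$. Differentiating \eqref{lin} in $x$ gives $\nabla\cdot(u^2\nabla p)+u^2W_x=0$, and $u^2W_x=[u^4(1-p^2-p_x)]_x$. Hence
\[
\nabla\cdot J=0,\qquad J=\big(u^2ap_x+u^4(1-p^2),\;u^2\nabla_yp\big).
\]
Because $u^2\nabla p=u\nabla u_x-u_x\nabla u$, the field $J$ is smooth, vanishes on $\partial D$ and decays at infinity. Let $\beta,\Gamma$ be smooth functions with $\beta'\ge0$ and $\Gamma'(p)=(p^2-1)\beta'(p)$, both bounded on the range of $p$. Integrating the divergence of $\beta(p)J+(u^4\Gamma(p),0)$, we find
\[
\int_D\Big[\beta'(p)\,u^2\big(ap_x^2+|\nabla_yp|^2\big)+4u^4p\,\Gamma(p)\Big]=0 .
\]
First choose $\beta'$ positive exactly on $(1,2)$, and $\Gamma=0$ on $(-\infty,1]$. Both terms are non-negative, and the second is positive where $p>1$. So $p\le1$, and $|p|\le1$ by evenness. We may now choose $\beta=p$ and $\Gamma=p^3/3-p$. Together these choices give
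\begin{equation}\label{grad}
|u_x|\le u,\qquad \int_Du^2\big(ap_x^2+|\nabla_yp|^2\big)\le4\int_Du^4 .
\end{equation}

Finally, let $K,M,P$ be the integrals of $|\nabla_yu|^2,u^2,u^4$ over the section $x=0$. Multiplying \eqref{prof} by $2u_x$ and integrating over $x>0$ gives
\begin{equation}\label{force}
K+\omega M=P .
\end{equation}
Since $K\ge\nu M$ and $P\le M$, we conclude that
\begin{equation}\label{gap1}
-\nu<\omega\le1-\nu .
\end{equation}

\subsection*{Case II. The whole space, $\mu_1<1$.}

Let $d\le2$, and take the solitons of Case I for the ball $\Omega$ of radius $R\ge1$, extended by zero. They inherit \eqref{stab} for compactly supported $\zeta$. For $Z\in\R^{1+d}\setminus\{0\}$, the ball $B(Z,|Z|/2)$ lies in an admissible half-space $H$. Let $\chi$ be a standard cut-off supported in that ball and equal to $1$ on $B(Z,|Z|/4)$. Taking $\zeta=\chi^2$ in \eqref{stab} and using the Cauchy--Schwarz inequality gives $\int u^4\chi^4\le\int|\nabla\chi|^4\le C|Z|^{d-3}$. Summing over dyadic annuli,
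\begin{equation}\label{tail2}
\int_{|Z|>r}u^4\le C/r\quad(r\ge1),\qquad \int u^4\le C,
\end{equation}
with an absolute constant $C$. By (E), (C) and \eqref{gap1}, we can let $R\to\infty$. We obtain a compact connected set of positive solutions in $\R^{1+d}$, with amplitudes filling $[\mu_0,\mu_1]$, which tend to zero at infinity. They satisfy \eqref{tail2}, $|u_x|\le u$ and $\omega\ge0$.

Suppose $\omega=0$. Then \eqref{div} gives $-\Delta u\ge2(1-\frac16\partial_{xx})u^3$. Let $w$ be the convolution of $u$, in $x$, with the Green function $\frac{\sqrt6}{2}e^{-\sqrt6|x|}$ of $1-\frac16\partial_{xx}$. Since $|u_x|\le u$, we have $w\le\frac{\sqrt6}{\sqrt6-1}u\le2u$, and so $-\Delta w\ge2u^3\ge w^3/4$. This inequality has no positive classical solution in $\R^2$ or $\R^3$ \cite[Section 8]{QS}. Hence $\omega>0$.

It follows that $au_{xx}+\Delta_yu\ge\frac\omega2u$ outside some ball $|Z|\le r$. For each unit vector $e$, comparison with $\exp[-\sqrt{\omega/2}\,(e\cdot Z-r)]$ on the half-space $e\cdot Z>r$ gives exponential decay of $u$. Interpolation gives the same for its derivatives. So these solutions are solitons, and \eqref{force} holds for them.

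From \eqref{force} and $P\le M$ we have $0<K\le(1-\omega)P$ and $M\le P/\omega$. Also $u(x,y)\ge e^{-|x|}u(0,y)$, so $P\le2\int u^4\le C$. The Gagliardo--Nirenberg inequality $P\le CK^{d/2}M^{2-d/2}$ now yields
\begin{equation}\label{gap2}
\omega^{2-d/2}\le C(1-\omega)^{d/2}.
\end{equation}
Thus $1-\omega$ is bounded below by a positive absolute constant.

Now consider any soliton in $\R^{1+d}$, of any amplitude. It is a critical point of $\int(|\nabla u|^2-u^2u_x^2-u^4+\omega u^2)$. Combining the variations $u\mapsto\tau u$ and $u\mapsto u(\cdot/\tau)$ to eliminate $\int|\nabla u|^2$, we get
\[
\int\big[2\omega u^2+(d-1)u^2u_x^2+(d-3)u^4\big]=0 .
\]
Since $u>0$ solves \eqref{lin}, the operator $-\Delta-W+\omega$ is non-negative. As $W\to0$ at infinity, this forces $\omega\ge0$. The identity is then impossible for $d\ge3$, which proves the last assertion of Theorem \ref{T1}.

\subsection*{Case III. $\mu_1=1$.}

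We show that all derivatives of the solitons of Cases I and II are bounded independently of $\mu<1$. By \eqref{gap1} and \eqref{gap2}, $\omega$ is bounded and $\omega\le1-2\delta$, where $\delta\in(0,1)$ depends only on $\Omega$. This gap is what the line solitons \eqref{line} lack. No constant below depends on the particular soliton.

Put $v=1-u$. Then $0<v\le a\le2v$ and $|v_x|\le1$, and
\begin{equation}\label{veq}
\Delta_yv+(av_x)_x=O(1),\qquad av_{xx}+\Delta_yv=h:=u(2u^2-u_x^2-\omega)\ge u(u^2-\omega).
\end{equation}
In particular, $h\ge\delta$ wherever $v$ is sufficiently small.

\emph{Step 1: uniform continuity.} Let $u^\tau$ be the mollification of $u$ in $x$ at scale $\tau\le1$. Then $|u^\tau-u|\le\tau$, $u^\tau=0$ on $\partial D$, and $|\Delta_yu^\tau|\le C/\tau$ by \eqref{veq}. The gradient estimate for Poisson's equation on each section gives $|\nabla_yu^\tau|\le C/\tau$. Hence $|u(x,y)-u(x,y')|\le2\tau+C|y-y'|/\tau$, and $u$ is bounded in $C^{1/2}(\overline D)$.

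It follows from (E) that, for any fixed $r_0>0$, all derivatives are bounded at points where $v\ge r_0^2$. Moreover, points where $v\le\frac12$ keep a fixed distance from $\partial D$.

\emph{Step 2: rescaling.} Take $r_0$ small, and a point $(x_0,y_0)$ with $v_0:=v(x_0,y_0)<r_0^2$. For $0<r\le r_0$ define
\[
\rho=\max\{r,\sqrt{v_0}\},\qquad x=x_0+r\rho X,\quad y=y_0+rY,\qquad V=v/\rho^2,\quad A=a/\rho^2,
\]
and let $Q_r$ be the box $|X|\le1$, $|Y|\le3$. The function $V$ is defined for $|Y|\le5$, and
\[
V\le A\le2V,\qquad |V_X|\le1,\qquad V(0,0)\le1,\qquad \Delta_YV+(AV_X)_X=O(1).
\]
Let $w(Y)=1+V^1(0,Y)$, where $V^1$ is the mollification of $V$ in $X$ at scale $1$. Then $w(0)\le3$ and $|\Delta_Yw|\le Cw$. Harnack's inequality bounds $w$ on $|Y|\le4$, so $V\le C$ for $|X|\le2$, $|Y|\le4$. The argument of Step 1, with the interior gradient estimate, then bounds $V$ in $C^{1/2}(Q_r)$ in the variables $(X,Y)$. These bounds do not depend on $r_0$. Since $v\le Cr_0^2$ on $Q_r$, we can now fix $r_0$ so that $h\ge\delta$ on every such box.

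\emph{Step 3: every box contains a point of uniform ellipticity.} We claim that, for a fixed $\epsilon>0$,
\begin{equation}\label{nondeg}
V(0,Y_1)\ge\epsilon\quad\text{for some }|Y_1|\le1 .
\end{equation}
If $\rho=\sqrt{v_0}$, take $Y_1=0$. Otherwise $\rho=r$, and $AV_{XX}+\Delta_YV=h\ge\delta$ in $Q_r$. Put $\gamma=\delta/(4d)$, and suppose that \eqref{nondeg} fails for some $\epsilon<\gamma/2$. On the set $0\le X\le\gamma/2$, $|Y|\le1$, we then have $V<\epsilon+X<\gamma$. Define $G$ by
\[
G''=\frac{\delta}{5(\epsilon+X)},\qquad G(0)=\epsilon,\qquad G(\gamma/2)=\gamma,
\]
and consider the maximum of $V-\gamma|Y|^2-G(X)$ on this set. It is not attained on $|Y|=1$, because the value at $Y=0$ with the same $X$ is larger. It is not attained in the interior, because there we would have
\[
AV_{XX}+\Delta_YV\le AG''+2d\gamma\le\tfrac25\delta+\tfrac12\delta<\delta .
\]
So it is attained at $X=0$ or $X=\gamma/2$, and is negative. Thus $G(X)>V(X,0)>0$. But as $\epsilon\to0$, $G$ tends pointwise to $2X+\frac\delta5X\ln(2X/\gamma)$, which is negative for small $X>0$. This proves \eqref{nondeg}, with $\epsilon$ depending only on $\delta$ and $d$.

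\emph{Step 4: decay of oscillation.} Let $\mathcal P=a\partial_{xx}+b\partial_x+\Delta_y$ with $|b|\le b_0$; constants may now depend on $b_0$. On $Q_r$,
\[
r^2\mathcal P=A\partial_{XX}+(r/\rho)\,b\,\partial_X+\Delta_Y
\]
has bounded coefficients. Suppose that $z$ is smooth, $0\le z\le1$ and $|r^2\mathcal Pz|\le\epsilon_0\le1$ on $Q_r$. Replacing $z$ by $1-z$ if necessary, assume $z(0,Y_1)\ge\frac12$. By Steps 2 and 3, the operator is uniformly elliptic on a ball of fixed radius about $(0,Y_1)$. The Krylov--Safonov H\"older estimate \cite[Corollary 9.24]{GT} gives $z\ge\frac14$ for $|X|\le r_1$, $|Y-Y_1|\le r_1$, with a fixed $r_1\in(0,1)$.

Put $q=|Y-Y_1|^2+4X^2/r_1^2$, so that $\{q\le4\}\subset Q_r$. On the region $\{q<4,\ |Y-Y_1|>r_1\}$, a fixed large $\Lambda$ satisfies
\[
r^2\mathcal Pe^{-\Lambda q}\ge(4r_1^2\Lambda^2-C\Lambda)e^{-\Lambda q}\ge e^{-4\Lambda};
\]
this uses only $0\le A\le C$. Fix $\epsilon_0<\frac14e^{-4\Lambda}$. Then $z-\frac14(e^{-\Lambda q}-e^{-4\Lambda})$ has no interior minimum in that region, and is non-negative on its boundary. Hence $z\ge c_0:=\frac14(e^{-2\Lambda}-e^{-4\Lambda})$ on $\{q\le2\}$. This set contains $Q_{\theta r}$ for a fixed small $\theta$, since $Q_{\theta r}\subset\{|X|\le\theta,\ |Y|\le3\theta\}$.

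Normalising a general smooth $z$, we obtain
\[
\osc_{Q_{\theta r}}z\le(1-c_0)\osc_{Q_r}z+Cr^2\|\mathcal Pz\|_\infty\qquad(0<r\le r_0).
\]
Each $Q_r$ contains the segment $|x-x_0|\le r^2$, $y=y_0$. Iteration therefore gives a fixed $\alpha>0$ such that
\begin{equation}\label{holder}
|z(x,y_0)-z(x_0,y_0)|\le C\Big(\frac{|x-x_0|}{r^2}\Big)^{\alpha}\big(\|z\|_\infty+r^2\|\mathcal Pz\|_\infty\big),\qquad |x-x_0|\le r^2\le r_0^2 .
\end{equation}

\emph{Step 5: higher derivatives.} Let $z_k=\partial_x^ku$ and $N_k=\|z_k\|_\infty$. Differentiating \eqref{prof} $k$ times gives $\mathcal Pz_k=F_k$, with $b=-2(k+1)uu_x$. Here $F_k$ is a polynomial in $z_0,\dots,z_k$, each of whose monomials carries at most $k+2$ derivatives. Thus $|F_1|\le C$ and $|F_2|\le C(1+N_2^2)$, while $F_k$ is affine in $z_k$ for $k\ge3$.

Each $N_k$ is attained at some point $(x_0,y_0)$. By Step 1 we may assume $v_0<r_0^2$ there, and we may also assume $N_k\ge r_0^{-2}$. For $k=2$, apply \eqref{holder} with $r^2=1/N_2$. It shows that $z_2$ keeps its sign, with $|z_2|\ge N_2/2$, on a segment of length $c_1/N_2$ starting at $(x_0,y_0)$, where $c_1\in(0,1)$ is fixed. Along this segment $z_1$ changes by at least $c_1/2$. On the other hand, \eqref{holder} for $z_1$ with $r=r_0$ bounds the change by $CN_2^{-\alpha}$. Hence $N_2\le C$.

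For $k\ge3$, induction gives $|F_k|\le CN_k$. Then \eqref{holder} with $r=r_0$ shows that $|z_k|\ge N_k/2$ on a segment of fixed length, so $N_k\le CN_{k-1}$. All $x$-derivatives are therefore bounded. Finally, $z_k=0$ on $\partial D$, and $\Delta_yz_k$ is a polynomial in $z_0,\dots,z_{k+2}$. Estimates for Poisson's equation on each section bound every $z_k$ in $C^{1,1/2}(\overline\Omega)$, then in $C^{3,1/2}(\overline\Omega)$, and so on. This bounds all derivatives of $u$.

We can now let $\mu_1\to1$, using (C) and the uniform decay given by \eqref{tail1} or \eqref{tail2}. The limit is a compact connected set of $C^\infty$ solutions with amplitudes filling $[\mu_0,1]$. Our proofs of positivity and exponential decay did not need a positive lower bound for $a$, so these solutions are solitons. For bounded $\Omega$ they still satisfy \eqref{tail1}--\eqref{gap1}; for the integral in \eqref{grad} this follows from Fatou's lemma. Theorem \ref{T1} is proved. \qed

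\subsection*{Normalisation and permissible parameter values}

We prove Theorem \ref{T2}, using only the solitons constructed above. The strip $|y|<\frac12$ corresponds to $\Omega=(-\ell/2,\ell/2)$, with $\ell^2=\kappa/(4\lambda\sigma)$ and $\nu=\pi^2/\ell^2$. The condition $\iint|\psi|^2=1$ becomes
\begin{equation}\label{norm}
\M=\sqrt{\kappa\lambda}.
\end{equation}
By \eqref{tail1}, $\M$ is continuous on each of our connected sets, and tends to zero with $\mu$.

For a highest wave, $1=\max_yu(0,y)^4\le KM$, while $K\le(1+\nu)M$ by \eqref{force} and \eqref{gap1}. Since $u(x,y)\ge e^{-|x|}u(0,y)$, we get $\M\ge M/\ell\ge(\ell^2+\pi^2)^{-1/2}$. By connectedness, \eqref{norm} can be met whenever $\kappa\lambda(\ell^2+\pi^2)\le1$. This is case (a).

The remaining assertions follow from the limit
\begin{equation}\label{narrow}
\M\to\tfrac23I\big(\tfrac{\sqrt3}{2}\mu\big)\qquad(\ell\to0),
\end{equation}
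which we prove along any sequence of our solitons with fixed amplitude $\mu\in(0,1]$. Put $y=\ell\eta$, $\phi=\cos\pi\eta$ and $E=\omega+\nu\in(0,1]$. Then
\[
(\partial_{\eta\eta}+\pi^2)u=\ell^2\big[Eu-2u^3-uu_x^2-(au_x)_x\big].
\]
After mollification in $x$ at scale $\ell$, the right-hand side is $O(\ell)$. The operator on the left is invertible on functions orthogonal to $\phi$. Hence $u=U(x)\phi+O(\ell)$ uniformly, where $U=2\int u\phi\,d\eta$ satisfies $|U'|\le U$. Along a subsequence, $E\to E_0$ and $U\to U_0$ locally uniformly. The limit $U_0$ is even, non-increasing in $|x|$ and square integrable, with $\mu e^{-|x|}\le U_0\le\mu$.

On compact subsets of $\{0<|\eta|<\frac12\}$, the weight $u^2a$ is bounded below for small $\ell$. By \eqref{grad} and \eqref{tail1}, $p$ is bounded in $H^1$ on such sets. So, along a further subsequence, $u_x=up$ converges boundedly almost everywhere, necessarily to $U_0'\phi$. Multiply \eqref{div} by $2\phi$, integrate in $\eta$ and pass to the limit. Since $2\int\phi^4\,d\eta=\frac34$, the function $w=\frac{\sqrt3}{2}U_0$ is a Lipschitz weak solution of
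\[
(w-\tfrac13w^3)''+ww'^2+2w^3=E_0w .
\]
As $w\le\sqrt3/2<1$, it is smooth. The first integral of this equation shows that $w$ is the line soliton \eqref{line} of amplitude $\sqrt3\mu/2$. By the tail bound in \eqref{tail1}, $\M\to\frac12\int U_0^2=\frac23\int w^2$. The limit does not depend on the subsequence, so \eqref{narrow} holds.

Now put $\mu_{\rm c}=2\mu_*/\sqrt3<1$, and suppose $\sqrt{\kappa\lambda}<\frac23I(\mu_*)$. For large $\sigma$, \eqref{narrow} shows that all our solitons of amplitude $\mu_{\rm c}$ have $\M>\sqrt{\kappa\lambda}$. The connected set over $[\mu_0,\mu_{\rm c}]$, with $\pi\mu_0<\sqrt{\kappa\lambda}$, then contains a solution of \eqref{norm} with $\mu<\mu_{\rm c}$. If also $\sqrt{\kappa\lambda}>\frac23I(\sqrt3/2)$, our highest waves have $\M<\sqrt{\kappa\lambda}$ for large $\sigma$. The connected set over $[\mu_{\rm c},1]$ then contains a second solution, with $\mu>\mu_{\rm c}$. \qed

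\section{Consequences for the exciton-lattice model}

In the lattice Hamiltonian of \cite{Luo}, transverse hopping stops at the outermost rows. This is equivalent to setting the exciton amplitude to zero on one extra row at each side, and its formal continuum counterpart is the Dirichlet condition used here. The solitons of Theorem \ref{T2} thus describe an exciton which is localised along the lattice and respects its edges. No edge condition is imposed in \cite{Luo}, so they also solve the problem as posed there.

Two points should be noted when comparing with the formulae of \cite{Luo}. First, for a line soliton depending on $x+\mathsf ay-ct$, the term $\sigma\partial_{yy}\psi$ produces the coefficient $1+\sigma\mathsf a^2$, where \cite{Luo} has $1+\sigma\mathsf a$. The case $\mathsf a=0$ used in \eqref{line} is unaffected. Second, the speed is not restricted to $c=2$, because \eqref{nls} is Galilean invariant. The two waves compared in \cite{Luo} to obtain that restriction have different transverse wave numbers, and hence different initial data.

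For $\mathsf a=0$, the line solitons have two waveforms of unit norm when $1<\sqrt{\kappa\lambda}<I(\mu_*)$. Under strong confinement, averaging over the transverse mode multiplies the effective amplitude by $\sqrt3/2$. Two waveforms persist because $\sqrt3/2$ still exceeds $\mu_*$. The crest reaches the critical intensity $|\psi|^2=1/(2\lambda)$ while the averaged profile is still smooth.

\section{Conclusions}

We have shown that \eqref{nls} has fully localised solitons of every speed and every peak intensity in $(0,1/(2\lambda)]$. They exist on all cylinders with smooth bounded cross-section, in the plane and in three-dimensional space. No positive soliton exists in the whole space of higher dimension. On the strip, we have found parameter ranges with at least one and at least two solitons of unit norm.

The highest wave is smooth although the equation degenerates at its crest. The reason is that transverse localisation keeps the frequency $\omega$ a fixed distance below the value $1$ taken by the peaked line soliton. Together with the bound $|u_x|\le u$, this leaves enough ellipticity at every scale to control all derivatives.

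Our construction gives no closed formula. We have not addressed uniqueness at a given amplitude, dynamical stability, or the existence of localised waves with $\mu>1$.

\begin{thebibliography}{99}
\bibitem{LS} A.~G. Litvak and A.~M. Sergeev, One dimensional collapse of plasma waves, \emph{JETP Lett.} 27 (1978), 517--520.
\bibitem{BL} L. Br\"ull and H. Lange, Solitary waves for quasilinear Schr\"odinger equations, \emph{Expo. Math.} 4 (1986), 279--288.
\bibitem{KB} W. Kr\'olikowski and O. Bang, Solitons in nonlocal nonlinear media: exact solutions, \emph{Phys. Rev. E} 63 (2001), 016610.
\bibitem{dLQ} A. de Laire and E. Le Quiniou, Exotic traveling waves for a quasilinear Schr\"odinger equation with nonzero background, arXiv:2311.08918.
\bibitem{CJS} M. Colin, L. Jeanjean and M. Squassina, Stability and instability results for standing waves of quasi-linear Schr\"odinger equations, \emph{Nonlinearity} 23 (2010), 1353--1385.
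\bibitem{AWS} C.~O. Alves, Y. Wang and Y. Shen, Soliton solutions for a class of quasilinear Schr\"odinger equations with a parameter, \emph{J. Differential Equations} 259 (2015), 318--343.
\bibitem{Luo} J. Luo, Exact analytical solution of a novel modified nonlinear Schr\"odinger equation: solitary quantum waves on a lattice, \emph{Stud. Appl. Math.} (2020), doi:10.1111/sapm.12355.
\bibitem{Guan} P. Guan, Regularity of a class of quasilinear degenerate elliptic equations, \emph{Adv. Math.} 132 (1997), 24--45.
\bibitem{RSW} C. Rios, E.~T. Sawyer and R.~L. Wheeden, Hypoellipticity for infinitely degenerate quasilinear equations and the Dirichlet problem, \emph{J. Anal. Math.} 119 (2013), 1--62.
\bibitem{AT} C.~J. Amick and J.~F. Toland, Nonlinear elliptic eigenvalue problems on an infinite strip: global theory of bifurcation and asymptotic bifurcation, \emph{Math. Ann.} 262 (1983), 313--342.
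\bibitem{Farina} A. Farina, On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$, \emph{J. Math. Pures Appl.} 87 (2007), 537--561.
\bibitem{LU} O.~A. Ladyzhenskaya and N.~N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.
\bibitem{BNV} H. Berestycki, L. Nirenberg and S.~R.~S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, \emph{Comm. Pure Appl. Math.} 47 (1994), 47--92.
\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.
\bibitem{QS} P. Quittner and P. Souplet, \emph{Superlinear Parabolic Problems}, Birkh\"auser, 2007.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\end{thebibliography}

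\end{document}
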